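# A sharp converse Lyapunov theorem for transverse exponential stability, via a monotone John theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andrieu, Jayawardhana and Praly related three properties of an invariant manifold: exponential stability, exponential stability of its transverse linearization, and the existence of a uniformly bounded, uniformly positive quadratic Lyapunov metric. Their converse theorem requires a bounded transverse Jacobian. We remove this requirement whenever the flow on the manifold is complete. If the transverse linearization has dimension $n$, overshoot $k$ and rate $\lambda$, then every rate $\lambda'<\lambda$ is certified by a smooth metric with
$$I\le P\le (2n-1)^2k^2I .$$
The constant $2n-1$ is optimal for every $n$. We also obtain the full equivalence of the three properties with no hypothesis on $P$. The main tool is a theorem of convex geometry: every chain of norms on $\mathbb R^n$ is within a factor $2n-1$ of a chain of Euclidean norms.

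## 1. Setting and known results

Consider the forward complete system
$$\dot z=F(z,x),\qquad \dot x=G(z,x),\qquad z\in\mathbb R^n,\ x\in\mathbb R^d, \tag{1}$$
where $F,G$ are $C^1$ and $F(0,x)=0$. Put
$$A(x)=\partial_zF(0,x),\qquad g(x)=G(0,x).$$
Let $X_t$ be the flow of $g$. We call $g$ *complete* if $X_t$ is defined for all real $t$. Let $\Phi(x,t)$ solve $\partial_t\Phi=A(X_tx)\Phi$ with $\Phi(x,0)=I$. The symbol $|\cdot|$ denotes the Euclidean norm and its operator norm.

We use three quantitative properties.

* **NL$(k,\lambda)$:** there is $r>0$ such that every solution of (1) with $|z(0)|<r$ satisfies $|z(t)|\le ke^{-\lambda t}|z(0)|$ for $t\ge0$.
* **TL$(k,\lambda)$:** $|\Phi(x,t)|\le ke^{-\lambda t}$ for all $x$ and all $t\ge 0$.
* A **$(\kappa,\lambda)$-metric** is a continuous symmetric matrix function $P$ such that, for all $x$ and all $t\geq 0$,
$$I\le P(x)\le\kappa^2I,\qquad \Phi(x,t)^{T}P(X_tx)\Phi(x,t)\le e^{-2\lambda t}P(x).$$

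For $P\in C^1$, the last inequality is equivalent to
$$\mathcal LP:=DP\cdot g+PA+A^{T}P\le-2\lambda P .$$
A $(\kappa,\lambda)$-metric implies TL$(\kappa,\lambda)$.

In [1], NL and TL with some $k$ and some $\lambda>0$ are called TULES-NL and UES-TL. Property ULMTE of [1] asks, for each $Q>0$, for a continuous $P$ that is differentiable along $g$, lies between two positive multiples of $I$, and satisfies $\mathcal LP\le-Q$. After scaling, a $C^1$ metric with positive rate gives ULMTE, and ULMTE gives a metric with positive rate.

### Previous results

The main result of Andrieu, Jayawardhana and Praly [1, Propositions 1–3], also presented in [2], concerns $C^2$ systems and has three parts.

1. TULES-NL implies UES-TL if $A$ and $Dg$ are bounded, and $\partial_z^2F$, $\partial_x\partial_zF$, $\partial_zG$ are bounded on a tube around $\{z=0\}$.
2. UES-TL implies ULMTE if $|A|\le\mu$ for some $\mu$.
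3. ULMTE implies TULES-NL under the tube bounds, provided $DP$ is bounded.

Part 2 uses $P=\int_0^\infty\Phi^{T}\Phi\,dt$. Applied to $A+\lambda'I$, with $0<\lambda'<\lambda$, it gives a $(\kappa,\lambda')$-metric with
$$\kappa=k\sqrt{\frac{\mu+\lambda'}{\lambda-\lambda'}} . \tag{2}$$
This bound diverges both as $\mu\to\infty$ and as $\lambda'\to\lambda$.

The three parts do not form a closed cycle, because this $P$ need not satisfy the hypothesis of part 3. For example, $F=(-1+\frac12\tanh x)z$ and $G=2x$ satisfy all the bounds in part 1. Yet Fatou's lemma gives
$$\liminf_{x\downarrow0}\frac{P(x)-P(0)}x\ge\int_0^\infty e^{-2t}\int_0^te^{2s}\,ds\,dt=\infty .$$

The sequel [3] treats the global problem through the full variational system. It constructs a Lyapunov function when transverse contraction dominates expansion along the manifold.

For linear time-varying systems with unbounded coefficients, Muldowney [4] characterizes dichotomies by general Lyapunov functions. Zhou [5] gives characterizations by Lyapunov differential inequalities. He also shows that positive definite solvability of the Lyapunov differential equation corresponds to stability together with a further uniform expansion condition. For *constant* matrices, the Kreiss matrix theorem [6] gives a quadratic Lyapunov function whose condition number is bounded in terms of $n$ and $k$.

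To my knowledge, no bound on $\kappa$ in terms of $n$ and $k$ alone was known for non-constant $A$, even for linear time-varying systems.

## 2. New results

**Theorem A (converse theorem).** Let $A$ be continuous, and let $g$ be $C^1$ and complete. If TL$(k,\lambda)$ holds, then for every $\lambda'<\lambda$ there is $P\in C^\infty$ with
$$I\le P\le(2n-1)^2k^2I,\qquad \mathcal LP\le-2\lambda'P .$$
If $g$ is globally Lipschitz and $A$ is uniformly continuous, then $P$ can be chosen with bounded derivatives of every order.

Thus (2) is replaced by $\kappa=(2n-1)k$, and $A$ may be unbounded. No relation between transverse and tangential rates is needed.

For the nonlinear system we use the following hypothesis.

**(U)** The field $g$ is globally Lipschitz, $A$ is uniformly continuous, and, as $z\to0$,
$$\sup_x|F(z,x)-A(x)z|=o(|z|),\qquad \sup_x|G(z,x)-g(x)|\to0 .$$

The bounds in part 1 above imply (U), and (U) implies that $g$ is complete.

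**Theorem B (equivalence).**

1. NL$(k,\lambda)$ implies TL$(k,\lambda)$, with no further hypothesis.
2. If $g$ is complete, UES-TL and ULMTE are equivalent.
3. Under (U), TL$(k,\lambda)$ implies NL$(k,\lambda')$ for all $0<\lambda'<\lambda$.

Consequently, under (U), the properties TULES-NL, UES-TL and ULMTE are equivalent and have the same supremum of admissible rates. The metric can be taken smooth with all derivatives bounded.

Parts 1 and 3 use classical arguments. The main new content is Theorem A and its optimality.

**Theorem C (optimality).**

1. Let $n\ge1$, $\lambda>0$ and $0<C<2n-1$. For every sufficiently large $k$ there is a system $\dot z=A(x)z$, $\dot x=\omega$, with $A$ smooth and periodic, that satisfies NL$(k,\lambda)$ and for which every $(\kappa,0)$-metric has $\kappa\ge Ck$.
2. Completeness cannot be weakened to forward completeness. There is a smooth forward complete system with $n=d=2$ that satisfies NL$(\sqrt2,1)$ and has no $(\kappa,0)$-metric for any $\kappa$.
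3. Theorem A fails for $\lambda'=\lambda$, even under (U) and with arbitrary $\kappa$.

The remaining case, in which $g$ is only forward complete but $A$ is bounded, is covered qualitatively by [1]. Theorem C(2) shows that completeness of $g$ and boundedness of $A$ cannot both be dropped.

Theorem A rests on the following result.

**Theorem D (monotone John theorem).** Let $(\|\cdot\|_t)$ be norms on $\mathbb R^n$, indexed by a totally ordered set, with $\|\cdot\|_t\le\|\cdot\|_s$ for $s\le t$. There are symmetric matrices $R_t$ such that $R_t\le R_s$ for $s\le t$ and
$$\|z\|_t^2\le z^{T}R_tz\le(2n-1)^2\|z\|_t^2\qquad\text{for all }t,z.$$
The constant $2n-1$ is optimal.

For a single norm, John's theorem [7] gives the factor $\sqrt n$, but John ellipsoids of nested bodies need not be nested. Makarychev, Manoj and Ovsiankin [8] construct nested ellipsoids online, with factor $O(\sqrt{n\log(1+R/r)})$, for bodies lying between balls of radii $r$ and $R$. Theorem D is an offline statement with no dependence on $R/r$. This independence is what removes the bound on $A$.

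## 3. The monotone John theorem

We prove the upper bound here. Optimality is proved in Section 6.1.

The first lemma is a time-varying analogue of the comparison between peak and RMS gains of a finite-dimensional filter, due to Boyd and Doyle [9].

**Lemma 1.** Let $Z$ be a real lower triangular square matrix with $|Z|\le1$. Suppose that every block $(Z_{ij})_{i>c,\ j\le c}$ has rank at most $r$. Then the matrix with entries $|Z_{ij}|$ has operator norm at most $2r+1$.

*Proof.* By density, it suffices to bound $\sum a_i|Z_{ij}|b_j$ for unit vectors $a,b$ with positive entries. The diagonal contributes at most $1$.

Partition $[0,1)$ into consecutive intervals of lengths $a_i^2$, and let $i(s)$ be the index of the interval containing $s$. Define $j(s)$ in the same way from the lengths $b_j^2$. Put
$$K(s,s')=\frac{|Z_{i(s)j(s')}|}{a_{i(s)}b_{j(s')}}\quad\text{if } s,s'\in[0,1)\text{ and } i(s)>j(s'),$$
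and $K=0$ otherwise. Then
$$\sum_{i>j}a_i|Z_{ij}|b_j=\iint K=\int_0^2\!\!\int_{E_w}K(s,w-s)\,ds\,dw, \tag{3}$$
where $E_w=\{s:\ s,w-s\in[0,1),\ i(s)>j(w-s)\}$.

Fix $w$. For all $s,s'\in E_w$ we have $i(s)>j(w-s')$. Indeed, if $s\ge s'$ then $i(s)\ge i(s')>j(w-s')$. If $s\le s'$ then $i(s)>j(w-s)\ge j(w-s')$.

So all entries of $Z$ in the inner integral belong to a single block $\{i>c,\ j\le c\}$. Write its singular value decomposition as
$$Z_{ij}=\sum_{\nu}\sigma_\nu f_\nu(i)h_\nu(j).$$
There are at most $r$ terms, $0\le\sigma_\nu\le1$, and $f_\nu,h_\nu$ are unit vectors. By Cauchy–Schwarz, the inner integral in (3) is at most
$$\sum_\nu\Big(\int_0^1\frac{f_\nu(i(s))^2}{a_{i(s)}^2}\,ds\Big)^{1/2}\Big(\int_0^1\frac{h_\nu(j(s))^2}{b_{j(s)}^2}\,ds\Big)^{1/2}\le r .$$
Hence (3) is at most $2r$. ∎

The next lemma is the dual form of Theorem D.

**Lemma 2.** Let the norms be as in Theorem D. Let $u_j$ and $v_i$ be finitely many vectors, with attached times $\sigma_j$ and $\tau_i$, such that
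$$\sum_{\tau_i\le t}v_iv_i^{T}\le\sum_{\sigma_j\le t}u_ju_j^{T}\qquad\text{for every }t. \tag{4}$$
Then
$$\sum_i\|v_i\|_{\tau_i}^2\le(2n-1)^2\sum_j\|u_j\|_{\sigma_j}^2 .$$

*Proof.* **Step 1: rescheduling.** Order the $v_i$ so that $\tau_i$ is nondecreasing, and give every vector weight $1$. We spend these weights in steps, maintaining the matrix
$$S=\sum_j(\text{spent weight of }u_j)\,u_ju_j^{T}-\sum_i(\text{spent weight of }v_i)\,v_iv_i^{T}.$$
We will keep $S$ positive semidefinite *and singular*. Initially $S=0$.

Let $v_i$ be the first $v$-vector with remaining weight $\beta>0$. There are two cases.

* If $S-\beta v_iv_i^{T}\ge0$, spend $b=\beta$ from $v_i$ and nothing else. The new matrix is at most $S$, so it is singular.
* Otherwise some $u_j$ with $\sigma_j\le\tau_i$ has remaining weight $\alpha>0$. Indeed, if all these vectors were exhausted, (4) at $t=\tau_i$ would give $S-\beta v_iv_i^{T}\ge0$. Move $(a,b)$ along the broken line from $(0,\beta)$ to $(\alpha,\beta)$ to $(\alpha,0)$. The matrix $S+au_ju_j^{T}-bv_iv_i^{T}$ starts outside the positive semidefinite cone and ends inside it. Stop at its first point in the cone. This is a boundary point, so the matrix is singular. Spend $a$ from $u_j$ and $b$ from $v_i$.

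Every step exhausts a vector. After finitely many steps $l=1,\dots,L$, all the $v_i$ are therefore exhausted.

For step $l$, put $t_l=\tau_i$, $\hat v_l=\sqrt b\,v_i$ and $\hat u_l=\sqrt a\,u_j$, with $\hat u_l=0$ in the first case. Let $S_l$ be the matrix after that step. The times $t_l$ are nondecreasing, and
$$S_l+\hat v_l\hat v_l^{T}=S_{l-1}+\hat u_l\hat u_l^{T},\qquad S_l\ge0,\qquad \operatorname{rank}S_l\le n-1 . \tag{5}$$
Since $u_j$ is used only at times $t_l\ge\sigma_j$,
$$\sum_l\|\hat v_l\|_{t_l}^2=\sum_i\|v_i\|_{\tau_i}^2,\qquad \sum_l\|\hat u_l\|_{t_l}^2\le\sum_j\|u_j\|_{\sigma_j}^2 . \tag{6}$$

**Step 2: an orthogonal realization.** This is a standard device in time-varying system theory [10]. Write $S_l=M_l^{T}M_l$, where $M_l$ has size $(n-1)\times n$ and $M_0=0$. Two square matrices with the same Gram matrix differ by an orthogonal factor. So (5) gives orthogonal matrices $O_l$ with
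$$\begin{pmatrix}M_l\\ \hat v_l^{T}\end{pmatrix}=O_l\begin{pmatrix}M_{l-1}\\ \hat u_l^{T}\end{pmatrix}. \tag{7}$$
For scalar inputs $p_l$, define states $\zeta_l\in\mathbb R^{n-1}$ and scalar outputs $q_l$ by
$$\zeta_0=0,\qquad \begin{pmatrix}\zeta_l\\ q_l\end{pmatrix}=O_l\begin{pmatrix}\zeta_{l-1}\\ p_l\end{pmatrix}.$$
The map $p\mapsto q$ has a lower triangular matrix $Z$. It is a contraction, because $|q|^2+|\zeta_L|^2=|p|^2$. Inputs up to step $c$ affect later outputs only through $\zeta_c$. Hence $Z$ satisfies the hypothesis of Lemma 1 with $r=n-1$.

Reading (7) column by column gives $\hat v_l=\sum_{m\le l}Z_{lm}\hat u_m$. Since the norms are nonincreasing,
$$\|\hat v_l\|_{t_l}\le\sum_{m\le l}|Z_{lm}|\,\|\hat u_m\|_{t_m}.$$
Lemma 1 and (6) finish the proof. ∎

**Proof of the upper bound in Theorem D.** Put $D=2n-1$. Each $R_t$ is sought in a compact set, and each monotonicity condition is closed and involves two indices. By Tychonoff's theorem, we may assume that the index set is $\{1,\dots,N\}$.

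Let $\mathcal C$ be the closed convex cone of sequences $R_1\ge\dots\ge R_N\ge0$. We need $R\in\mathcal C$ with $\ell(R)\le0$ for all affine functions $\ell$ of the forms
$$\|z\|_t^2-z^{T}R_tz\qquad\text{and}\qquad z^{T}R_tz-D^2\|z\|_t^2 .$$

Suppose there is none. Then the closed sets $\{R\in\mathcal C:\ell(R)\le\varepsilon\}$, over all $\ell$ and all $\varepsilon>0$, have empty intersection. Some finite intersection of them is compact: take the second form with $t=1$ and $z$ ranging over the standard basis. Hence there are $\varepsilon>0$ and $\ell_1,\dots,\ell_K$ such that $\max_\nu\ell_\nu>\varepsilon$ on $\mathcal C$.

Separate the convex set $(\ell_1,\dots,\ell_K)(\mathcal C)$ from $(-\infty,\varepsilon)^K$. This gives a convex combination of the $\ell_\nu$ that is at least $\varepsilon$ on $\mathcal C$. Absorbing its coefficients into the vectors, we obtain
$$\sum_i\big(\|v_i\|_{\tau_i}^2-v_i^{T}R_{\tau_i}v_i\big)+\sum_j\big(u_j^{T}R_{\sigma_j}u_j-D^2\|u_j\|_{\sigma_j}^2\big)\ge\varepsilon\qquad(R\in\mathcal C).$$
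Take $R_s=c\,\xi\xi^{T}$ for $s\le t$ and $R_s=0$ for $s>t$, and let $c\to\infty$. As $\xi$ is arbitrary, this gives (4). Taking $R=0$ then contradicts Lemma 2. ∎

## 4. Proof of Theorem A

We first treat a single orbit. The following lemma is itself a converse Lyapunov theorem for uniformly stable linear time-varying systems. It assumes neither decay nor bounded coefficients.

**Lemma 3.** Let $B$ be a continuous matrix function on $[0,\infty)$, and let $\dot\Psi=B\Psi$, $\Psi(0)=I$. Suppose that $|\Psi(s)\Psi(t)^{-1}|\le k$ for $s\ge t\ge0$.

Then there is a symmetric $H(t)$, locally of bounded variation, such that $I\le H\le(2n-1)^2k^2I$ and $\Psi^{T}H\Psi$ is nonincreasing. For every nonnegative $\varphi\in C_c^1(0,\infty)$,
$$-\int\varphi'H\,dt+\int\varphi\,(HB+B^{T}H)\,dt\le0 . \tag{8}$$

*Proof.* The norms $\|w\|_t=\sup_{s\ge t}|\Psi(s)w|$ are nonincreasing in $t$, and
$$|\Psi(t)w|\le\|w\|_t\le k|\Psi(t)w|.$$
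Take $R_t$ from Theorem D and put $H(t)=\Psi(t)^{-T}R_t\Psi(t)^{-1}$. The stated bounds follow. Since $R_t$ is monotone, $H$ is locally of bounded variation.

Fix $z$ and put $w(t)=\Psi(t)^{-1}z$, so that $\dot w=-\Psi^{-1}Bz$. Stieltjes integration by parts gives
$$0\ge\int\varphi\,w^{T}(dR_t)\,w=-\int\varphi'\,z^{T}Hz\,dt+2\int\varphi\,z^{T}HBz\,dt .$$
This is (8). ∎

The matrices from Lemma 3 need not depend continuously on the orbit. We combine them with a partition of unity transported by the flow, so that its derivatives cause no error in the Lyapunov inequality.

Replacing $A$ by $A+\lambda I$, we may assume that $|\Phi(x,t)|\le k$ for $t\ge0$. Put $\varepsilon=\lambda-\lambda'$ and $M=(2n-1)^2k^2$. It suffices to find a smooth $P$ with
$$I\le P\le MI,\qquad \mathcal LP\le2\varepsilon I. \tag{9}$$

**Step 1: a $C^1$ metric.** By dilating a fixed bump function, choose $T$ and a nonnegative $\chi\in C_c^\infty(0,T)$ with
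$$\int\chi=1,\qquad M\int|\chi'|\le\varepsilon/2 .$$
Put $\delta=\varepsilon/(4M)$. The open sets
$$U_y=\Big\{y':\ \max_{0\le t\le T}|A(X_ty')-A(X_ty)|<\delta\Big\}$$
cover $\mathbb R^d$. Choose a locally finite smooth partition of unity $(\psi_i)$ with $\operatorname{supp}\psi_i\subset U_{y_i}$.

Apply Lemma 3 to $B_i(t)=A(X_ty_i)$, obtaining $H_i$. Its hypothesis holds because $\Phi(y,s)\Phi(y,t)^{-1}=\Phi(X_ty,s-t)$. Define
$$P_0(x)=\sum_i\int_0^T\chi(t)\,\psi_i(X_{-t}x)\,H_i(t)\,dt . \tag{10}$$
This is where completeness is used. The sum is locally finite in $x$ and the flow is $C^1$, so $P_0\in C^1$. Since $P_0(x)$ is an average of the matrices $H_i(t)$, we have $I\le P_0\le MI$.

Fix $x$ and put $\varphi_i(t)=\chi(t)\psi_i(X_{-t}x)$. The derivative of $x\mapsto\psi_i(X_{-t}x)$ along $g$ is $-\partial_t[\psi_i(X_{-t}x)]$. Therefore
$$DP_0(x)\cdot g(x)=\sum_i\int\big(\chi'(t)\psi_i(X_{-t}x)-\varphi_i'(t)\big)H_i(t)\,dt .$$
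Write $\Delta_i(t)=A(x)-B_i(t)$. By (8),
$$\mathcal LP_0(x)\le\frac\varepsilon2I+\sum_i\int\varphi_i\,(H_i\Delta_i+\Delta_i^{T}H_i)\,dt .$$
If $\varphi_i(t)\ne0$, then $X_{-t}x\in U_{y_i}$, and so $|\Delta_i(t)|<\delta$. Also $\sum_i\int\varphi_i=1$. Hence
$$\mathcal LP_0\le(\varepsilon/2+2M\delta)I=\varepsilon I .$$

**Step 2: smoothing.** Let $\eta_s$ be a nonnegative mollifier supported in the ball of radius $s$. Let $(\theta_j)_{j\ge1}$ be a locally finite smooth partition of unity with compact supports.

The operator $\mathcal L$ is linear and of first order, with continuous coefficients. Also $P_0*\eta_s\to P_0$ locally in $C^1$. So we can choose $s_j>0$ with
$$\sup_x\big|\mathcal L\big(\theta_j(P_0*\eta_{s_j}-P_0)\big)\big|\le2^{-j}\varepsilon .$$
Then $P=\sum_j\theta_j\,(P_0*\eta_{s_j})$ is smooth and satisfies (9). The bounds $I\le P\le MI$ are preserved because $P$ is an average of values of $P_0$.

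**Step 3: bounded derivatives.** Suppose that $g$ is $\rho$-Lipschitz and $A$ is uniformly continuous. Then $|DX_t|\le e^{\rho T}$ for $|t|\le T$. Thus each $U_y$ contains a ball about $y$ whose radius is independent of $y$.

We can now take the $\psi_i$ to be translates of one bump function over a fine lattice, so that $\sum_i|D\psi_i|$ is bounded. By (10), $DP_0$ is bounded.

Put $P=P_0*\eta_s$. All its derivatives are bounded. Writing out the convolution gives
$$\big|\mathcal LP-(\mathcal LP_0)*\eta_s\big|\le\rho s\sup|DP_0|+2M\sup_{|x-x'|\le s}|A(x)-A(x')| .$$
For small $s$, the right side is at most $\varepsilon$, and (9) holds. ∎

## 5. Proof of Theorem B, and incremental stability

**Part 1.** The flow of (1) is $C^1$. Since $\partial_xF(0,x)=0$, the variational equation shows that $\partial z(t)/\partial z(0)=\Phi(x_0,t)$ at the initial point $(0,x_0)$. Apply NL$(k,\lambda)$ to $z(0)=hv$, divide by $h$, and let $h\downarrow0$.

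**Part 2.** Theorem A gives one direction. For the other, a $(\kappa,\lambda)$-metric implies TL$(\kappa,\lambda)$.

**Part 3.** Put $\varepsilon=(\lambda-\lambda')/2$, and choose $T>0$ with $k\le e^{\varepsilon T}$. Let $\rho$ be a Lipschitz constant of $g$. As long as $t\le T$ and $|z|\le r_1$ on $[0,t]$, Gronwall's inequality gives
$$|x(t)-X_tx_0|\le Te^{\rho T}\sup_{|z|\le r_1,\ x}|G(z,x)-g(x)| .$$
By (U), we can choose $r_1>0$, independent of $x_0$, so that during this time
$$|\dot z(t)-A(X_tx_0)z(t)|\le(\varepsilon/k)|z(t)| .$$
Variation of constants and Gronwall's inequality then give
$$|z(t)|\le ke^{-(\lambda'+\varepsilon)t}|z(0)| . \tag{11}$$
If $|z(0)|<r_1/k$, this estimate prevents $|z|$ from reaching $r_1$. So (11) holds on all of $[0,T]$, and $|z(T)|\le e^{-\lambda'T}|z(0)|$. Iterating over intervals of length $T$ gives NL$(k,\lambda')$. ∎

Theorem A also applies to incremental stability. The corresponding result in [1, Proposition 4] assumes that $f$ is $C^3$ with three bounded derivatives.

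**Corollary.** Let $f$ be any complete $C^1$ vector field on $\mathbb R^n$ whose flow satisfies
$$|X_tx-X_ty|\le ke^{-\lambda t}|x-y|\qquad(t\ge0).$$
For every $\lambda'<\lambda$ there is a smooth Riemannian metric $P$ with
$$I\le P\le(2n-1)^2k^2I,\qquad DP\cdot f+P\,Df+Df^{T}P\le-2\lambda'P .$$

*Proof.* Take $g=f$ and $A=Df$. Then $\Phi=DX_t$, and differentiating the hypothesis gives TL$(k,\lambda)$. Apply Theorem A. ∎

## 6. Proof of Theorem C

### 6.1 The constant $2n-1$

We use a diagonal matrix with widely separated eigenvalues, acting in a conditional basis. This idea goes back to McCarthy and Schwartz [11]. We add a fast periodic change of coordinates to obtain the extra factor $k$.

**The norm.** For $w\in\mathbb R^n$, put $s_j(w)=w_1+\dots+w_j$ and $\|w\|=\max_j|s_j(w)|$. The vectors
$$u=(1,-2,2,-2,\dots),\qquad v=(1,2,2,\dots,2)$$
satisfy $|u_j|=|v_j|$, $\|u\|=1$ and $s_n(v)=2n-1$.

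Fix $0<\theta<1/2$, and define positive definite forms by
$$w^{T}Q_0w=(1+\theta)w_1^2+(1+\theta^{-1})\,n\,|w-w_1u|^2,$$
$$w^{T}Q_1w=(1-\theta)s_n(w)^2+\frac\theta n\sum_js_j(w)^2 .$$
Using $\|w\|\le|w_1|+\sqrt n\,|w-w_1u|$, we get
$$w^{T}Q_1w\le\|w\|^2\le w^{T}Q_0w,\qquad u^{T}Q_0u=1+\theta,\qquad v^{T}Q_1v\ge(1-\theta)(2n-1)^2 .$$
Let $k>0$ be any number with $Q_0\le k^2Q_1$. For $x\in\mathbb R$, put
$$Q(x)=\cos^2x\;Q_0+\sin^2x\;k^2Q_1 .$$
Then $\|w\|\le|Q(x)^{1/2}w|\le k\|w\|$.

**The system.** Let $\Lambda=\operatorname{diag}(c_1,\dots,c_n)$. Choose $\lambda=c_1<\dots<c_n$ so widely separated that
$$\frac{2\sqrt{c_ic_j}}{c_i+c_j}\le\frac\theta n\qquad(i\ne j).$$
Let $\Pi_j$ be the projection onto the first $j$ coordinates. It is a contraction for $\|\cdot\|$. With $d_j=e^{-c_jt}$ and $d_{n+1}=0$, we have $e^{-t\Lambda}=\sum_j(d_j-d_{j+1})\Pi_j$. Thus $\|e^{-t\Lambda}w\|\le e^{-\lambda t}\|w\|$ for $t\ge0$.

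Consider
$$\dot w=-\Lambda w,\qquad \dot x=\omega,\qquad z=Q(x)^{1/2}w .$$
In the variables $(z,x)$, this system has the required form and satisfies NL$(k,\lambda)$ for every $\omega>0$.

**The lower bound.** Let $P$ be a $(\kappa,0)$-metric, and put $R=Q^{1/2}PQ^{1/2}$. Then
$$Q\le R\le\kappa^2Q,\qquad e^{-t\Lambda}R(x+\omega t)e^{-t\Lambda}\le R(x)\quad(t\ge0). \tag{12}$$
For any $x$, there are $t,t'\in[0,\pi/\omega]$ with $Q(x+\omega t)=k^2Q_1$ and $Q(x-\omega t')=Q_0$. Hence
$$k^2e^{-t\Lambda}Q_1e^{-t\Lambda}\le R(x)\le\kappa^2e^{t'\Lambda}Q_0e^{t'\Lambda}.$$
Choose $\omega$ large, depending only on $n$, $\theta$ and $\Lambda$. Then, for all $x$,
$$v^{T}R(x)v\ge(1-2\theta)k^2(2n-1)^2,\qquad u^{T}R(x)u\le(1+2\theta)\kappa^2 . \tag{13}$$

Let $\bar R$ be a limit point of $L^{-1}\int_0^LR(x)\,dx$ as $L\to\infty$. It also satisfies (13). Since $R$ is bounded, averaging (12) gives $e^{-t\Lambda}\bar Re^{-t\Lambda}\le\bar R$. Thus $\Lambda\bar R+\bar R\Lambda\ge0$. The $2\times2$ principal minors of this matrix give
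$$|\bar R_{ij}|\le\frac\theta n\sqrt{\bar R_{ii}\bar R_{jj}}\qquad(i\ne j).$$
It follows that $w^{T}\bar Rw$ lies between $1-\theta$ and $1+\theta$ times $\sum_i\bar R_{ii}w_i^2$. That sum is the same for $u$ and $v$. Therefore
$$\kappa^2\ge\frac{(1-\theta)(1-2\theta)}{(1+\theta)(1+2\theta)}\,(2n-1)^2k^2 .$$
Taking $\theta$ small proves Theorem C(1).

Finally, suppose Theorem D held with a constant $D<2n-1$. Section 4 would then give a $(Dk,0)$-metric for each of these systems, a contradiction. This completes the proof of Theorem D. ∎

### 6.2 Forward completeness is not enough

Let $x=(s,y)$ and $g=(e^{-s},0)$. Since $e^{s(t)}=e^{s(0)}+t$, this field is forward complete.

On the Cantor set of points $y=\sum_{j\ge1}\omega_j4^{-j}$, with $\omega_j\in\{0,1\}$, the conditions $\omega_j=0$ and $\omega_j=1$ define disjoint compact sets. Choose smooth $\phi_j:\mathbb R\to[0,1]$ equal to $\omega_j$ on the Cantor set. Choose also a nonnegative $b\in C_c^\infty(0,1)$ with $\int b=1$. Define
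$$A(s,y)=-I+e^{-s}\sum_{j\ge1}j\,\phi_j(y)\,b(s+j)\,N_j,\qquad N_j=\begin{pmatrix}0&0\\(-1)^j&-1\end{pmatrix}.$$
The sum is locally finite, so $A$ is smooth. Take $F=A(x)z$ and $G=g$.

For $c\ge0$, the matrix
$$e^{cN_j}=\begin{pmatrix}1&0\\(-1)^j(1-e^{-c})&e^{-c}\end{pmatrix}$$
is a contraction for the maximum norm. Each $\Phi(x,t)$ is $e^{-t}$ times a product of such matrices. Hence NL$(\sqrt2,1)$ holds.

Suppose that $P$ is a $(\kappa,0)$-metric, and put $W=P^{-1}$. Then
$$\kappa^{-2}I\le W\le I,\qquad W(X_tx)\ge\Phi(x,t)W(x)\Phi(x,t)^{T}. \tag{14}$$
Let $Y_J$ be the finite set of Cantor points with $\omega_j=0$ for all $j>J$. Put
$$m_J=\min_{y\in Y_J}W_{11}(-J,y),\qquad m=\liminf_{J\to\infty}m_J\ge\kappa^{-2}.$$

Fix $J$ and a minimizer $y\in Y_J$. For $j>J$, put $y_j=y+4^{-j}\in Y_j$. Between $(-j,y_j)$ and $(-J,y_j)$, only the $j$th term of the sum defining $A$ is active. The transition matrix is therefore
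$$\exp\big(-(e^{-J}-e^{-j})\big)\,e^{jN_j}.$$
Insert this in (14), and let $j\to\infty$ through even and through odd values. Continuity of $W$ gives, for both signs,
$$W(-J,y)\ge\gamma_J\begin{pmatrix}1&\pm1\\ \pm1&1\end{pmatrix},\qquad \gamma_J=m\exp(-2e^{-J}).$$
Taking the determinant of the difference yields
$$(W_{12}\mp\gamma_J)^2\le(m_J-\gamma_J)(W_{22}-\gamma_J)\le m_J-\gamma_J .$$
For one of the two signs, the left side is at least $\gamma_J^2$. Let $J\to\infty$ along a subsequence on which $m_J\to m$. We obtain $m^2\le0$, a contradiction. ∎

### 6.3 The limiting rate

Take $n=d=1$, $F=A(x)z$ and $G=g$, where
$$g(x)=-\frac{x^3}{1+x^2},\qquad A(x)=-\lambda-\frac{x^2\cos\log|x|}{1+x^2},\qquad A(0)=-\lambda .$$
These functions are $C^1$, and (U) holds. For $x\ne0$,
$$\Phi(x,t)=e^{-\lambda t}\exp\big(\sin\log|X_tx|-\sin\log|x|\big).$$
So TL$(e^2,\lambda)$ holds.

A $(\kappa,\lambda)$-metric would make $P(X_tx)\exp(2\sin\log|X_tx|)$ nonincreasing in $t$, and hence convergent. But $X_tx\to0$, so the first factor tends to $P(0)>0$ while the second oscillates. This is a contradiction. ∎
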